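# Quantum Circuit Vision with Retries: Near-Optimal Cost-Aware Routing for Quantum Code Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a visual agent misreads a quantum circuit diagram, which model should be asked next, and when should a person take over? The Quantum Circuit Vision (QCV) cascade asks three models once each and solves 112 of 132 circuits at 38% of the cost of the most expensive model. We improve on it in two ways.

First, we prove from the published statistics that both of QCV's headline operating points are dominated. Replayed on the recorded runs, a retry plan passes at least 95.2% of the core subset at 16.7% cost, against the reported 91.4% at 17.8%. On the full benchmark, a category-aware plan passes at least 113 circuits at 34.7% cost. These figures are expectations over the choice of recorded runs.

Second, we find the minimax routing policy for any number of priced models, in the limit of an expensive human fallback and with explicit error bounds before the limit. At QCV's prices, its expected total cost on every circuit is at most 3.07 times that of an oracle knowing each model's pass probability. No policy achieves 3.02, and the factor for the QCV cascade exceeds 800.

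We run no experiments. The benchmark bounds are in-sample, and the minimax results assume independent attempts on each circuit.

**Keywords:** Quantum Computing; Multimodal LLMs; Cost-Aware Evaluation; Model Cascades; Competitive Analysis

## 1 Introduction

Multimodal models can now turn many quantum circuit diagrams into working programs, and their prices differ by a factor of twenty. Liu, Zhang and Zhang [1] measured this tradeoff on the 132-circuit QCV benchmark. Their cascade calls Haiku, Sonnet and Opus in turn and stops at the first program whose unitary fidelity is at least 0.99. We know of no better published operating point on this benchmark.

We show that **asking each model only once is a costly restriction**, and we determine how best to remove it.

**Why retry before escalating?** One Opus call costs more than five Sonnet calls. QCV's repeated trials show that Sonnet's outcome on a fixed diagram varies between runs. A verifier turns this variation into extra passes.

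**Why a worst-case guarantee?** A plan tuned on 132 circuits may not transfer to new diagrams. On a new diagram the router does not know which model is cheapest per success, or whether any model can succeed. A guarantee for every vector of pass probabilities covers both uncertainties.

**Why charge for failure?** An untranslated diagram goes to a person. The price of that fallback determines how long to keep trying.

## 2 Related Work

### 2.1 Multimodal AI for Circuit Code Generation

**VGV** [2] generates Verilog from classical circuit diagrams. **QCV** [1] moves the task to quantum circuits and adds unitary verification and cost logging. We keep its task, verifier and prices.

### 2.2 Cost-Aware Cascades

**FrugalGPT** [3] sends a query through a list of language models until an answer is accepted. **Guaranteed-cost sequences** [4] give the best plan when only average pass rates are known and no model is asked twice. The worst case there has nested failure sets, an observation that we reuse in Lemma 2.

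Combining repeated sampling with routing is not new. **BEST-Route** [5] selects a model and a sample count, and Chen [6] compares resampling with rerouting empirically. **Reset and Discard** [7] allocates repeated attempts across questions. Our replay of repeated trials follows the pass@k estimator [8].

### 2.3 Restarting and Giving Up

**Guo, Wu and Yiu** [9] is the closest theoretical work. They determine when to abandon a task if there is one kind of attempt with an unknown success probability. The one-model case of our Theorem 2, with its limiting constant 1.478, is due to them, and their analysis is sharper at finite fallback prices.

Sharing effort among several procedures goes back to Levin [10]. **Universal restarts** [11], including versions with random cutoffs [12], treat a chain of increasingly expensive attempts with no fallback. They are optimal up to constant factors. Our mixing weights for a chain are analogous to those random cutoffs, and the sum in (3) also appears in online booking [13].

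### 2.4 Positioning and Contributions

**Table 1. Scope of the closest results.**

| | QCV [1] | Sequences [4] | Giving up [9] | Restarts [11, 12] | This paper |
|---|---|---|---|---|---|
| Several priced options | yes | yes | no | a chain | any partial order |
| Repeated attempts | no | no | yes | yes | yes |
| Fallback optimized | no | yes | yes | no | yes |
| Ratio to a per-instance oracle | none | none | sharp | up to constants | asymptotically sharp |

**Our contributions** are:

1. **Certified improvements on QCV** in both accuracy and cost, valid for every outcome table consistent with the published statistics (Theorem 1).
2. **The asymptotically exact minimax ratio** for several models with retries and a fallback, together with the tradeoff between that ratio and the retry budget (Theorem 2).
3. **A safe upgrade of any fixed cascade**, which never lowers a pass probability and has a chosen limit on extra cost (Theorem 3).

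## 3 QCV Outcome Records

Write H, S and O for Haiku 4.5, Sonnet 4.6 and Opus 4.6 under QCV's basic prompt. Write S′ for Sonnet under its chain-of-thought prompt. We use four facts from [1].

- **(D1)** The prices per call are $c_H=0.031$, $c_S=0.110$ and $c_O=0.618$ credits. As in [1], every call is charged its model's average price. The price $c'$ of S′ is not reported.
- **(D2)** The single run on all 132 circuits has the pass counts in Table 2 (see Appendix A).
- **(D3)** In that run H passes 57 circuits, S rescues 45 of the rest, and O rescues 10 more. The cascade costs 30.882 credits, against 81.576 for O alone.
- **(D4)** Over five runs on the 21 core circuits, H has mean pass rate 48.6%. S has mean 91.4% and run-to-run standard deviation 5.2%.

**Table 2. Single-run pass counts.** The last column counts circuits that fail in all six model and prompt combinations.

| Category | Circuits | H | S | S′ | O | Never passed |
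|---|---|---|---|---|---|---|
| Core (three categories) | 21 | 9 | 19 | 17 | 19 | 2 |
| Gate Coverage | 15 | 8 | 12 | 12 | 13 | 2 |
| Visual Variants | 10 | 5 | 10 | 8 | 10 | 0 |
| Qubit Scaling | 12 | 8 | 12 | 11 | 11 | 0 |
| Classical Algorithms | 15 | 4 | 9 | 10 | 10 | 4 |
| Variational | 10 | 5 | 8 | 8 | 7 | 1 |
| Error Correction | 8 | 1 | 5 | 5 | 6 | 1 |
| Quantum ML | 10 | 6 | 9 | 10 | 7 | 0 |
| Blockchain | 11 | 5 | 9 | 9 | 7 | 2 |
| Blockchain Extended | 8 | 4 | 5 | 5 | 7 | 1 |
| BTC/Security | 12 | 2 | 4 | 4 | 7 | 5 |
| **Total** | 132 | 57 | 102 | 99 | 104 | 18 |

Because the counts are integers, (D4) almost determines Sonnet's results run by run.

**Lemma 1.** On the core, H fails on 10.8 circuits per run on average. Up to order, the five failure counts of S are $(1,1,1,3,3)$ or $(0,2,2,2,3)$.

*Proof.* Out of 105 trials, the two means force 51 and 96 passes. So H has 54 failures, and the failure counts $f_r$ of S sum to 9. Then $Q=\sum_r f_r^2$ is odd.

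The standard deviation in percent is $\frac{100}{21}\sqrt{(Q-16.2)/\nu}$, where $\nu$ is 4 or 5 depending on convention. For $Q=19,21,23$ it equals $3.98,\ 5.22,\ 6.21$ when $\nu=4$, and $3.56,\ 4.67,\ 5.55$ when $\nu=5$. It increases with $Q$, so the reported 5.2 forces $Q=21$.

If every $f_r\le2$, then $Q\le18$. An entry of 5 or more, or three entries of 3, gives $Q>21$. An entry of 4 leaves four integers whose sum and sum of squares both equal 5, which is impossible. Two entries of 3 force the rest to be $(1,1,1)$. One entry of 3 leaves four entries of at most 2, with sum 6 and sum of squares 12, so they are $(0,2,2,2)$. ∎

## 4 Evaluation Methodology

We evaluate policies by replay on the recorded runs, and by worst-case analysis on future circuits.

### 4.1 Replay

A *plan* is a list of calls, such as HSO, executed until one passes. A *replay* answers each call from a recorded run, which is how [1] evaluates its cascade.

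Unless stated otherwise, we replay the core on the five repeated runs, drawn uniformly without replacement for each model, and report expectations over that draw. If the runs are independent and identically distributed, replay gives unbiased estimates of a fixed plan's pass rate and call counts. Outside the core we use the single run.

**Lemma 2** (Fréchet bound; see [4, Theorem 1]). Suppose a plan uses runs with failure counts $f_1,\dots,f_m$ on a group of circuits. After $t\ge1$ steps, at most $\min(f_1,\dots,f_t)$ circuits remain unsolved.

*Proof.* The unsolved set is the intersection of the first $t$ failure sets. ∎

### 4.2 Worst-Case Analysis

There are $k$ models with prices $c_j>0$, the smallest being $c_{\min}$ and the largest $c_{\max}$. The fallback costs $L>0$.

A circuit has an unknown *profile* $p\in[0,1]^k$. Given the circuit, calls are independent, and a call to model $j$ passes with probability $p_j$. Profiles may vary arbitrarily between circuits. Failures may therefore be strongly correlated across a benchmark, and some circuits may be unsolvable.

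Prior knowledge is a partial order $\preceq$ on the models. A profile is *admissible* if $i\preceq j$ implies $p_i\le p_j$. In the *unordered* case every profile is admissible.

A *policy* sees only whether calls pass. Since it stops at the first pass, it is a possibly random list of calls, followed by the fallback if the list runs out. Let $\mathrm{Spend}_\pi(p)$ be its expected payment for calls and $\mathrm{Fail}_\pi(p)$ its fallback probability. Its total cost is

$$\mathrm{Cost}_\pi(p)=\mathrm{Spend}_\pi(p)+L\,\mathrm{Fail}_\pi(p).$$

Its *budget* is $\mathrm{Spend}_\pi(0)$, the expected price of its whole list. Put $\mu(p)=\max_j p_j/c_j$.

**Lemma 3.** The least cost achievable when $p$ is known is $\mathrm{OPT}(p)=\min\{L,1/\mu(p)\}$.

*Proof.* Immediate fallback costs $L$, and repeating the best model costs $1/\mu$. Conversely, each call passes with probability at most $\mu$ times its price. A policy of finite cost with overall pass probability $s$ therefore has $s\le\mu\,\mathrm{Spend}$. If $\mu=0$, its cost is at least $L$. Otherwise its cost is at least $s/\mu+(1-s)L\ge\min\{L,1/\mu\}$. ∎

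The *ratio* of $\pi$ is the supremum of $\mathrm{Cost}_\pi(p)/\mathrm{OPT}(p)$ over admissible profiles. By averaging, a ratio bound also holds on every population of circuits, against every router that uses the same calls.

### 4.3 The Poisson Cascade

Let $x$ be an optimal solution of the linear program

$$R=\min\Big\{\sum_j c_jx_j\ :\ x\ge0,\ \ \sum_{j\succeq i}x_j\ge\frac1{c_i}\ \text{ for all } i\Big\}.\tag{1}$$

By duality,

$$R=\max\Big\{\sum_i \frac{y_i}{c_i}\ :\ y\ge0,\ \ \sum_{i\preceq j}y_i\le c_j\ \text{ for all } j\Big\}.\tag{2}$$

The constraint of a maximal model gives $R\ge1$. In the unordered case, $x_j=1/c_j$ and $R=k$.

For a chain with increasing prices, take $x_j=1/c_j-1/c_{j+1}$ and $y_i=c_i-c_{i-1}$, where $1/c_{k+1}=c_0=0$. Both are feasible and have the same objective value, so

$$R=1+\sum_{j<k}\Big(1-\frac{c_j}{c_{j+1}}\Big).\tag{3}$$

Put $X=\sum_jx_j$ and fix $T>0$.

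> **Poisson cascade $\Pi_T$.** Draw $N$ from the Poisson distribution with mean $TLX/R$. Make up to $N$ calls, choosing model $j$ independently each time with probability $x_j/X$. Stop at the first pass. If all $N$ calls fail, use the fallback.

A call has mean price $R/X$, so the budget is $TL$.

## 5 Results and Scientific Findings

### 5.1 Setup

For numerical statements we use (D1) and $L=100$. This follows [1], which values a credit at about one dollar and a manual translation at 100 dollars. Unless stated otherwise, the models are unordered. Table 2 gives no support for ranking Opus above Sonnet on every circuit.

### 5.2 Results

**Table 3. Replay results.** Relative cost is measured against O alone on the same circuits. Percentages are rounded.

| Set | Plan | Passes | Credits | Relative cost |
|---|---|---|---|---|
| Core | S alone [1] | 19.2 (91.4%) | 2.310 | 17.8% |
| Core | HSO [1], single run | 19 (90.5%) | 3.207 | 24.7% |
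| Core | **Plan A** | **≥ 20 (95.2%)** | **≤ 2.169** | **16.7%** |
| Full | HSO [1] | 112 (84.8%) | 30.882 | 37.9% |
| Full | **Plan B** | **≥ 113 (85.6%)** | **≤ 28.293** | **34.7%** |
| Full | **Plan C** | ≥ 112 (84.8%) | **≤ 22.731 + 7c′** | **under 30% if $c'\le2c_S$** |

**Table 4. Worst-case ratio of total cost to the oracle.**

| Policy | Ratio |
|---|---|
| Any policy without repeats, including those of [1, 4] | ≥ 806 |
| Repeated rounds of HSO, with any limit on the rounds | ≥ 24 |
| Safe upgrade of HSO, at most 10% extra cost on any circuit | ≤ 13.8 |
| **Poisson cascade** | **≤ 3.07** |
| Every policy | > 3.02 |

### 5.3 Finding 1: Both Published Operating Points Are Dominated

**Plan A** is HSSS, which replaces the Opus call by up to two more Sonnet calls. **Plans B and C** use Plan A on the core and follow Table 5 elsewhere.

**Table 5. Plans outside the core.** Call counts are upper bounds and pass counts are lower bounds, all from Lemma 2 and Table 2. The two plans make the same H and S calls.

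| Category | B | C | H calls | S calls | O calls (B) | O calls (C) | S′ calls (C) | Passes (C) |
|---|---|---|---|---|---|---|---|---|
| Gate Coverage | HSO | HSO | 15 | 7 | 3 | 3 | 0 | 13 |
| Visual Variants | HS | HS | 10 | 5 | 0 | 0 | 0 | 10 |
| Qubit Scaling | HS | HS | 12 | 4 | 0 | 0 | 0 | 12 |
| Classical Algorithms | SO | SS′ | 0 | 15 | 6 | 0 | 6 | 10 |
| Variational | HSO | HS | 10 | 5 | 2 | 0 | 0 | 8 |
| Error Correction | SO | SO | 0 | 8 | 3 | 3 | 0 | 6 |
| Quantum ML | HSO | HSS′ | 10 | 4 | 1 | 0 | 1 | 10 |
| Blockchain | HS | HS | 11 | 6 | 0 | 0 | 0 | 9 |
| Blockchain Extended | HSO | HSO | 8 | 4 | 3 | 3 | 0 | 7 |
| BTC/Security | SO | SO | 0 | 12 | 8 | 8 | 0 | 7 |
| **Total** | | | 76 | 70 | 26 | 17 | 7 | 92 |

**Theorem 1.** The bounds for Plans A, B and C in Table 3 hold for every outcome table consistent with (D1)–(D4).

*Proof.* *Plan A.* Let $u_m$ be the expected minimum failure count among $m$ distinct random Sonnet runs. Lemma 1 leaves two cases.

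- For $(1,1,1,3,3)$, a pair has minimum 3 with probability $1/10$ and minimum 1 otherwise. Every triple contains a 1. So $(u_1,u_2,u_3)=(1.8,\,1.2,\,1)$.
- For $(0,2,2,2,3)$, a pair misses the zero with probability $3/5$, and a triple with probability $2/5$. The minimum is then 2. So $(u_1,u_2,u_3)=(1.8,\,1.2,\,0.8)$.

By Lemma 2, the expected number of unsolved circuits is at most 1. The expected number of Sonnet calls is at most $10.8+1.8+1.2=13.8$. The expected cost is therefore at most $21c_H+13.8c_S=2.169$.

*Plan B.* By (D3), H and S together pass 102 circuits, as does S alone. So every circuit passed by H is passed by S, and omitting H loses nothing.

Outside the core, Plan B omits O in three categories. In each of them S passes every circuit that any configuration passes, so this also loses nothing. Plan B thus passes the same circuits as HSO outside the core.

In the single run HSO passes exactly 19 core circuits, because S passes 19 and two are never passed. It therefore passes 93 others, and Plan B passes at least $93+20=113$ in expectation. Its expected cost is at most

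$$2.169+76c_H+70c_S+26c_O=28.293.$$

*Plan C.* Table 5 gives at least $92+20=112$ expected passes. The expected cost is at most

$$2.169+76c_H+70c_S+17c_O+7c'=22.731+7c'.\qquad∎$$

Plan C is cheaper than the QCV cascade whenever $c'\le1.16$, which is more than ten times the basic Sonnet price.

The cost reduction does not depend on combining two experiments. Plan B with HS on the core, replayed only on the run used for the cascade in [1], passes the same 112 circuits for 28.095 credits.

**Comparison with guaranteed-cost sequences.** From average pass rates alone, no plan without repeats can guarantee more than the best single rate [4]. On the core that is 19.2 passes, which HS secures for 1.839 credits. For 0.33 more credits, Plan A lowers the guaranteed number of fallbacks from 1.8 to 1.

### 5.4 Finding 2: The Poisson Cascade Is Asymptotically Minimax

Define

$$\varphi(T)=R+\frac RT\,e^{-1-T},\qquad \delta(T)=R\Big(1+\frac1T\Big)\frac{c_{\max}}L,\qquad \eta(T)=\frac{1-e^{-\delta(T)}}{\delta(T)}.$$

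Then $1-\delta(T)/2\le\eta(T)\le1$, so $\eta(T)\to1$ as $L/c_{\max}\to\infty$.

**Theorem 2.** Fix any prices, any partial order, any $L>0$ and any $T>0$.

**(a)** The policy $\Pi_T$ has budget $TL$ and ratio at most $\max\{1+T,\varphi(T)\}$.

**(b)** Every policy with budget at most $TL$ has ratio at least $\eta(T)\varphi(T)$. Every policy with budget at least $TL$ has ratio at least $1+T$.

**(c)** Let $T^*$ be the unique solution of $1+T=\varphi(T)$, and put $\rho=1+T^*$. The optimal ratio lies between $\eta(T^*)\rho$ and $\rho$.

*Proof.* For $z,b\ge0$ put

$$G(z,b)=\int_0^b e^{-zu/R}\,du+Le^{-zb/R}.$$

This is nonincreasing in $z$, and $G(0,b)=b+L$. For $z>0$,

$$G(z,b)=\frac Rz+\Big(L-\frac Rz\Big)e^{-zb/R}.\tag{4}$$

Hence $zG(z,TL)=h(zL)$, where

$$h(m)=R+(m-R)e^{-mT/R}.$$

The derivative of $h$ has the sign of $1-(m-R)T/R$. So $h$ increases up to $m_T=R(1+1/T)$, decreases afterwards, and has maximum $h(m_T)=\varphi(T)$.

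*Part (a).* Put $\lambda=\sum_jx_jp_j$. For each $i$, admissibility and (1) give

$$\lambda\ \ge\ p_i\sum_{j\succeq i}x_j\ \ge\ p_i/c_i.$$

Thus $\lambda\ge\mu$.

Each call passes with probability $\lambda/X$, so

$$\mathrm{Fail}=\mathbb E\,(1-\lambda/X)^N=e^{-\lambda TL/R}.$$

Whether call $t$ is made is independent of that call's model and outcome. If $n$ is the expected number of calls made, it follows that $1-\mathrm{Fail}=n\lambda/X$ and $\mathrm{Spend}=nR/X$. Eliminating $n$ gives

$$\mathrm{Cost}_{\Pi_T}(p)=G(\lambda,TL)\le G(\mu,TL).\tag{5}$$

This also holds for $\lambda=0$, when the cost is $TL+L$.

If $\mu L\le1$, then $\mathrm{OPT}=L$, and the cost is at most $(1+T)L$. If $\mu L>1$, then $\mathrm{OPT}=1/\mu$, and $\mathrm{Cost}/\mathrm{OPT}\le h(\mu L)\le\varphi(T)$.

*Part (b).* The second claim follows from the profile $p=0$. For the first, we construct one distribution over profiles that is hard for every list of calls.

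Let $y$ be optimal in (2) and put $w_i=y_i/(Rc_i)$. Then

$$\sum_iw_i=1,\qquad \sum_{i\preceq j}w_ic_i\le c_j/R\quad\text{for all } j.\tag{6}$$

Put $z=m_T/L$ and $\mu_0=(1-e^{-zc_{\max}})/c_{\max}$, so that $\mu_0=\eta(T)z$. Define

$$p^{(i)}_j=\begin{cases}\mu_0c_i&\text{if } j\succeq i,\\0&\text{otherwise.}\end{cases}$$

Since $\mu_0c_{\max}<1$ and $\preceq$ is transitive, these profiles are admissible. Each has $\mathrm{OPT}(p^{(i)})\le1/\mu_0$.

The line $1-\mu_0u$ is the chord of the convex function $e^{-zu}$ on $[0,c_{\max}]$. Therefore $1-\mu_0c_i\ge e^{-zc_i}$ for all $i$.

Take any finite list with $n_j$ calls to model $j$ and total price $b=\sum_jn_jc_j$. Draw the profile $p^{(i)}$ with probability $w_i$. The probability that all the calls fail is

$$
\begin{aligned}
\sum_iw_i(1-\mu_0c_i)^{\sum_{j\succeq i}n_j}
&\ge\sum_iw_i\exp\Big(-zc_i\sum_{j\succeq i}n_j\Big)\\
&\ge\exp\Big(-z\sum_jn_j\sum_{i\preceq j}w_ic_i\Big)\\
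&\ge e^{-zb/R}.
\end{aligned}\tag{7}
$$

The second step is Jensen's inequality, and the third is (6).

Now fix a list with cumulative prices $0=b_0<b_1<\dots<b_N=b$. Apply (7) to each prefix. The cost of the list, averaged with weights $w_i$, is at least

$$\sum_{t=1}^N(b_t-b_{t-1})e^{-zb_{t-1}/R}+Le^{-zb/R}\ \ge\ G(z,b).$$

The inequality holds because a left Riemann sum of a decreasing function is at least its integral.

A policy with budget at most $TL$ has an almost surely finite list whose price $B$ satisfies $\mathbb EB\le TL$. Since $zL>R$, formula (4) shows that $G(z,\cdot)$ is convex and decreasing. Therefore

$$\sum_iw_i\,\mathrm{Cost}_\pi(p^{(i)})\ \ge\ \mathbb E\,G(z,B)\ \ge\ G(z,TL)=\varphi(T)/z.$$

Some $p^{(i)}$ has at least this cost. On that profile, $\mathrm{Cost}/\mathrm{OPT}\ge\mu_0\varphi(T)/z=\eta(T)\varphi(T)$.

*Part (c).* The function $\varphi$ decreases continuously from $\infty$ to $R$, so $T^*$ exists and is unique. Apply (a) and (b) at $T^*$. ∎

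The prices and the order affect the limiting ratio only through $R$. For $R>1$ we have $T^*>R-1$, and hence

$$R<\rho<R+\frac R{R-1}\,e^{-R}.$$

For $k\ge2$ unordered models, $\rho$ thus lies between $k$ and $k+2e^{-k}$. Almost all of the loss comes from not knowing which model to ask. Not knowing when to stop adds an exponentially small term.

**Values for QCV.** With $R=3$, we have $\varphi(2.07)<3.07$, so $\Pi_{2.07}$ has ratio at most 3.07. Also $\varphi(2.06)>3.068$ and $\delta(2.06)<0.028$. By (b), every policy has ratio at least $\min\{3.06,\ 0.986\times3.068\}>3.02$.

If the chain $H\preceq S\preceq O$ is assumed, (3) gives $R\approx2.540$. The same calculation at $T=1.65$ and $T=1.64$ puts the optimal ratio between 2.61 and 2.65.

### 5.5 Finding 3: Single-Pass Cascades Are Far from Optimal

**Proposition 1.** Suppose a policy calls each model at most once. Under any partial order, its ratio is at least

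$$\frac{k^k}{(k+1)^{k+1}}\cdot\frac L{c_{\min}}.$$

In the unordered case its ratio is at least $L/(4c_{\min})$.

*Proof.* The constant profile $p_j=1/(k+1)$ is always admissible. On it the policy fails with probability at least $(k/(k+1))^k$, while $\mathrm{OPT}\le(k+1)c_{\min}$.

For the second bound, give the cheapest model pass probability $1/2$ and all others 0. The policy costs at least $L/2$, while $\mathrm{OPT}\le2c_{\min}$. ∎

For QCV these bounds exceed 340 and 806. They grow linearly with $L$, whereas $\rho$ does not depend on $L$.

**Comparison with the one-model rule.** One could treat a whole HSO round as a single attempt and stop as in [9]. On the profile $(p_H,p_S,p_O)=(0.01,0,0)$, a round passes with probability 0.01 and has expected price $0.031+0.99\times0.728>0.75$. By the argument of Lemma 3, any limit on the number of rounds gives a cost of at least 75. The oracle pays 3.1, so the ratio exceeds 24. Choosing the mixture of models is therefore essential.

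### 5.6 Application: A Safe Upgrade for the Hybrid Workflow

The minimax policy spends heavily on circuits that no model can solve. A team already using a cascade may prefer to cap its extra cost on every circuit.

Let $\pi_0$ be a fixed list of total price $C>0$, and mark its quantities with the subscript 0. Let $\Sigma_T$ run $\pi_0$, then $\Pi_T$, then the fallback. Define

$$\theta=\sup_{p\text{ admissible}}\big[\mu(p)\,\mathrm{Spend}_0(p)+R\,\mathrm{Fail}_0(p)\big],$$

which is finite and does not depend on $L$.

**Theorem 3.**

**(a)** On every admissible profile, $\mathrm{Fail}_{\Sigma_T}\le e^{-\mu TL/R}\,\mathrm{Fail}_0$ and $\mathrm{Cost}_{\Sigma_T}\le(1+T)\,\mathrm{Cost}_0$. If $\mu\ge R/L$, then $\mathrm{Cost}_{\Sigma_T}\le\mathrm{Cost}_0$.

**(b)** For every $M\ge m_T$, the ratio of $\Sigma_T$ is at most

$$\max\Big\{1+T+\frac CL,\ \ \varphi(T)+\frac{CM}L,\ \ \theta+(M-R)e^{-MT/R}\Big\}.$$

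**(c)** Suppose a policy costs at most $(1+T)\,\mathrm{Cost}_0$ on every admissible profile. Then its ratio is at least $\eta(T')\varphi(T')$ for every $T'\ge T+(1+T)C/L$.

**(d)** If $\varphi(T)\ge\max\{\theta,1+T\}$, then $\Sigma_T$ is asymptotically optimal among the policies in (c) as $L\to\infty$.

*Proof.* By independence and (5),

$$\mathrm{Cost}_{\Sigma_T}\le\mathrm{Spend}_0+\mathrm{Fail}_0\,G(\mu,TL).\tag{8}$$

The failure probabilities of the two stages multiply. We always have $G(\mu,TL)\le(1+T)L$, and (4) gives $G(\mu,TL)\le L$ when $\mu\ge R/L$. This proves (a).

For (b), put $m=\mu L$. If $m\le1$, then $\mathrm{OPT}=L$, and (8) gives the first term. Otherwise

$$\mathrm{Cost}_{\Sigma_T}/\mathrm{OPT}\le\mu\,\mathrm{Spend}_0+\mathrm{Fail}_0\,h(m).$$

For $m\le M$, this is at most $CM/L+\varphi(T)$. For $m>M$, we have $h(m)\le h(M)=R+(M-R)e^{-MT/R}$, which gives the third term.

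For (c), the condition at $p=0$ limits the budget to $(1+T)(C+L)-L\le T'L$. Apply Theorem 2(b).

For (d), take $M=\sqrt{L/C}$ in (b) and the smallest $T'$ in (c). Both bounds tend to $\varphi(T)$. ∎

**Values for QCV.** Take $\pi_0=\mathrm{HSO}$, so that $C=0.759$ and $\theta<8.9$ (Appendix B), and take $T=0.1$.

- The upgrade never lowers a pass probability and never raises expected total cost by more than 10%.
- It raises no cost on a circuit that some model passes at least 1.9% of the time, since $Rc_{\max}/L<0.019$.
- With $M=100$, the three terms in (b) are below 1.11, 13.75 and 12.37. The ratio falls from over 806 to under 13.8.
- Part (c) with $T'=0.11$ shows that no policy with the same 10% cap has ratio below 10.8.

## 6 Discussion and Future Work

The two analyses serve different settings. When repeated trials are available, their summary statistics can certify a short plan such as HSSS. When nothing is known about incoming diagrams, the Poisson cascade gives nearly the best possible guarantee from prices alone.

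**Implications for agentic AI evaluation.** Run-to-run variation is usually reported as measurement error. With a verifier it also certifies accuracy that retries can recover. Benchmarks should therefore report outcomes for each instance and each run.

**Limitations and Future Directions.**

1. **In-sample evidence.** Theorem 1 bounds replays of the recorded data and makes no claim of statistical significance. The accuracy gain is about one circuit. Plans B and C need category labels and were chosen after reading Table 2. Plan A uses no labels.
2. **Two cost measures.** Table 3 counts only model calls, while Table 4 includes the fallback. We claim no benchmark score for $\Pi_T$ or $\Sigma_T$, which can need more runs than were recorded. On an unsolvable circuit they spend their whole budget, which is far more than HSO spends on calls.
3. **Access to the verifier.** Like the QCV cascade, our policies need a pass/fail check during routing, and QCV computes it from the reference unitary. Sonnet alone needs no such check. Verification from the image alone is not addressed here.
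4. **Modelling.** Prices are constant averages, although [1] reports higher costs on hard circuits. Theorems 2 and 3 assume independent attempts on each circuit. Their lower bounds do not cover routers that exploit image features or error messages.

## Appendix A: Audit of the Recovered Counts

The full-benchmark table of [1] gives each category's size and its pass rates as whole percentages. No category has more than 15 circuits, so neighbouring counts differ by more than six percentage points. Each percentage therefore determines its count.

Our core row is the sum of the Demo, Intermediate and Advanced rows. The last column of Table 2 counts, by category, the 18 circuits that [1] lists as failing in every configuration.

The totals 57, 102 and 104 agree with the 75, 30 and 28 failures that [1] reports separately for H, S and O. The baseline costs are

$$132c_H+75c_S+30c_O=30.882\quad\text{(full set)},$$

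$$21c_H+12c_S+2c_O=3.207\quad\text{(core)}.$$

## Appendix B: The Constant $\theta$ for the QCV Cascade

Let model $i$ attain $\mu(p)$, put $s=p_i$, and let $C_i$ be the price of HSO up to and including model $i$. Later calls occur only if model $i$ fails. Hence $\mathrm{Spend}_0\le C_i+(1-s)(C-C_i)$ and $\mathrm{Fail}_0\le1-s$. It follows that

$$
\begin{aligned}
\mu\,\mathrm{Spend}_0+R\,\mathrm{Fail}_0
&\le s\,\frac{C_i}{c_i}+(1-s)R+s(1-s)\frac{C-C_i}{c_i}\\
&\le\max\Big\{\frac{C_i}{c_i},R\Big\}+\frac{C-C_i}{4c_i}.
\end{aligned}
$$

With $R=3$, the right side is below 8.88 for H, below 4.41 for S, and equal to 3 for O. Therefore $\theta<8.9$.
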